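\documentclass[12pt, reqno]{amsart}
\usepackage[margin=0.75in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
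\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\step}[1]{\par\medskip\textbf{[[#1]]}\par\medskip}

\begin{document}

\title[Asymptotic expansions for $\pi$-Selmer ranks]{Asymptotic expansions for the prime Selmer ranks of cyclic prime twists of elliptic curves over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Elliptic curves, Selmer groups, Global function fields, Markov processes, Secondary terms, Spins of primes}

\begin{abstract}
Let $p$ be a prime, let $\F_q$ be a field of characteristic at least $5$ with $q\equiv 1 \bmod p$, and let $E/\F_q(t)$ be an elliptic curve with absolutely irreducible $p$-torsion. We study the prime Selmer ranks of the cyclic order-$p$ twists of $E$ by monic polynomials of degree $n$. We determine their distribution up to an error $n^{-1+o(1)}$, and to every order in $1/n$ if $p=2$ or $q\geq 2p^{12}$. When the Galois image is $\SL_2(\F_p)$, this gives infinitely many secondary terms and replaces the exponent of convergence obtained by Park with the optimal exponent $(p^2-p+1)/p^3$. For $p=2$ we also show that the limit always differs from the Poonen--Rains distribution by a parity bias.
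\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime number $p$ and a finite field $\F_q$ of characteristic at least $5$ with $q \equiv 1 \bmod p$. Put $K=\F_q(t)$, choose a generator $\zeta_p$ of $\mu_p\subset\F_q^\times$, and write $F_n$ for the set of monic polynomials of degree $n$ in $\F_q[t]$. Each $f\in F_n$ has a Kummer character $\chi_f:\Gal(\overline K/K)\to\mu_p$.

Let $E/K$ be an elliptic curve. Following Mazur and Rubin \cite{MR07}, let $E^{\chi_f}$ be the twist of $E\otimes\Z[\zeta_p]$ by $\chi_f$. The endomorphism $\pi=1-\zeta_p$ of this abelian variety has kernel $E[p]$. The Selmer group $\Sel_\pi(E^{\chi_f})\subset H^1(K,E[p])$ bounds the growth of the rank of $E$ in $K(\sqrt[p]{f})$. For $p=2$ it is the $2$-Selmer group of the quadratic twist of $E$ by $f$. We put
\[
\PP_n(j):=\frac{\#\{f\in F_n \mid \dim_{\F_p}\Sel_\pi(E^{\chi_f})=j\}}{q^n},\qquad
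PR(j):=\prod_{m\geq0}\frac1{1+p^{-m}}\prod_{m=1}^j\frac{p}{p^m-1}.
\]
The second of these is the distribution of Poonen and Rains \cite{PR12}.

Suppose that $E$ is non-isotrivial, has a place of split multiplicative reduction, and satisfies $\Gal(K(E[p])/K)\cong\SL_2(\F_p)$. The main theorem of Park \cite[Theorem 1.2]{Pa22} asserts that $\PP_n(j)=PR(j)+O(n^{-\alpha(p)+\delta})$ for a certain $\alpha(p)>0$ and all $\delta>0$. This leads to the following question.

\begin{question}
What is the true rate of convergence of $\PP_n$, and what are the lower order terms?
\end{question}

For $\mu:\Z_{\geq0}\to\mathbb C$ and an integer $R\geq0$, let $\|\mu\|_R:=\sum_jp^{Rj}|\mu(j)|$. Let $\cM$ be the space of $\mu$ for which all these norms are finite. The mod $p$ Lagrangian operator of Klagsbrun, Mazur, and Rubin \cite{KMR14} acts on point masses by
\[
T\delta_j:=(1-p^{-j})\delta_{j-1}+p^{-j}\delta_{j+1}.
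\]
Let $\Gamma:=\Gal(K(E[p])/K)\subset\SL_2(\F_p)$ and $\widehat\Gamma:=\Hom(\Gamma,\mathbb C^\times)$. For $g\in\Gamma$ let $i(g)$ be the dimension of the subspace of $E[p]$ fixed by $g$. For $\psi\in\widehat\Gamma$ define
\[
M_\psi:=\frac1{|\Gamma|}\sum_{g\in\Gamma}\psi(g)T^{i(g)},\qquad n^{M_\psi-I}:=\exp\big((\log n)(M_\psi-I)\big).
\]

\begin{theorem}[Main Theorem]\label{thm:main}
Let $E/K$ be an elliptic curve such that $E[p]$ is absolutely irreducible. Let $n\geq2$ range over a fixed residue class modulo $\mathrm{lcm}(p,|\widehat\Gamma|)$. There exist $\mu_{\psi,i}\in\cM$, for $\psi\in\widehat\Gamma$ and $i\geq0$, such that the following statements hold for every $R\geq 0$.
\begin{enumerate}
\item For some constant $C$,
\[
\Big\|\PP_n-\sum_{\psi}n^{M_\psi-I}\mu_{\psi,0}\Big\|_R\ll\frac{(\log n)^C}{n}.
\]
\item If $p=2$ or $q\geq2|\Gamma|^4$, then for every integer $A\geq1$,
\[
\Big\|\PP_n-\sum_{i=0}^{A-1}\frac1{n^i}\sum_{\psi}n^{M_\psi-I}\mu_{\psi,i}\Big\|_R\ll\frac1{n^A}.
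\]
\end{enumerate}
The constants depend only on $E,p,q,R$, and $A$.
\end{theorem}

To make this explicit when $\Gamma=\SL_2(\F_p)$, define exponents $\lambda_k$ and signed measures $\nu_k$ for $k\geq0$ by
\[
\lambda_k:=\frac{1-p^{-k}}p+\frac{1-p^{-2k}}{p^3-p},\qquad
\sum_{j\geq0}\nu_k(j)x^j:=\prod_{i=0}^{k-1}(x-p^i)\prod_{i\geq0}\frac{1+p^{-i}x}{1+p^{-i}}.
\]
The $\lambda_k$ increase from $\lambda_0=0$ to $p/(p^2-1)$. We have $\nu_0=PR$ and $\nu_1(j)=PR(j)(p^j-p-1)/p$.

\begin{theorem}\label{thm:explicit}
Suppose that $\Gamma=\SL_2(\F_p)$, and let $n$ range over a fixed residue class modulo $p$.
\begin{enumerate}
\item There are constants $c_k,c_k'$, with $c_0=1$ and with all $c'_k=0$ if $p$ is odd, such that for every $J\geq1$,
\[
\sum_{j\geq0}\Big|\PP_n(j)-\sum_{k=0}^{J-1}\big(c_k+(-1)^jc_k'\big)\frac{\nu_k(j)}{n^{\lambda_k}}\Big|\ll_{E,p,q,J}\frac1{n^{\lambda_J}}.
\]
\item If $p=2$, then $c_0'\neq0$. If moreover all finite places of bad reduction are multiplicative, then $|c_0'|=\prod_v(q^{\deg v}+1)^{-1}$, where $v$ runs over these places.
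\item For every $p$, $q$, and $J$, there are infinitely many $E$ satisfying the hypotheses of \cite[Theorem 1.2]{Pa22} for which $c_1,\dots,c_J$ are non-zero in every residue class.
\end{enumerate}
\end{theorem}

Hence the optimal exponent of convergence is $\lambda_1=(p^2-p+1)/p^3$, for every $p$ and $q$. It compares with the numerical values in \cite{Pa22} as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$p$&$2$&$3$&$5$&$7$\\ \hline
$\alpha(p)$&$3.2\cdot10^{-4}$&$1.2\cdot10^{-4}$&$5.7\cdot10^{-6}$&$5.8\cdot10^{-7}$\\ \hline
$\lambda_1$&$3/8$&$7/27$&$21/125$&$43/343$\\ \hline
\end{tabular}
\end{center}

\begin{remark}
For $p=2$, the limit of $\PP_n(j)$ along even or odd $n$ is $(1+(-1)^jc_0')PR(j)$ with $c_0'\neq0$. The statement of \cite[Theorem 1.2]{Pa22} must therefore be amended by this factor when $p=2$. This is an instance of the disparity discovered in \cite{KMR13}.
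\end{remark}

Since Theorem \ref{thm:main} holds in weighted norms, it also gives expansions of all moments. We record the first one for quadratic twists.

\begin{corollary}
Let $p=2$ and $\Gamma=\SL_2(\F_2)$, and fix the parity of $n$. There are constants $a_i,b_i$ such that for every $A \geq 1$,
\[
\frac1{q^n}\sum_{f\in F_n}\#\Sel_2(E^{\chi_f})=3+\sum_{i=0}^{A-1}\Big(\frac{a_i}{n^{3/8+i}}+\frac{b_i}{n^{7/8+i}}\Big)+O(n^{-A}).
\]
\end{corollary}
\begin{proof}
Composing the functional $\mu\mapsto\sum_j(2^j-3)\mu(j)$ with $T$ multiplies it by $1/2$. The two operators $M_\psi=\frac13I\pm\frac12T+\frac16T^2$ therefore multiply it by $5/8$ and $1/8$. Apply it to Theorem \ref{thm:main}(2) with $R=1$.
\end{proof}

\begin{remark}
We do not prove Theorem \ref{thm:main}(2) for odd $p$ and $q<2|\Gamma|^4$. The restriction enters only through Proposition \ref{prop:short}, since for odd $p$ we need character sums shorter than the Burgess range. We also do not claim that $c_1\neq0$ for every curve.
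\end{remark}

\section{Remarks and Outlines}

\subsection{Key Ingredients}
\begin{enumerate}
\item \textbf{Effective Chebotarev density theorem}
\begin{itemize}
\item \textbf{Relevant results}: Propositions \ref{prop:onestep}, \ref{prop:aux}, and \ref{prop:euler}.
\item \textbf{Role}: The primes of degree $d$ follow the Markov model up to an error $d^{O(1)}q^{-d/2}$. These errors are summable, so the small primes can be absorbed into the $\mu_{\psi,i}$. No restriction on the number of prime factors is needed.
\end{itemize}
\item \textbf{Equidistribution of residue symbols and spins}
\begin{itemize}
\item \textbf{Relevant results}: Lemma \ref{lem:sieve}, Theorem \ref{thm:spin}, Propositions \ref{prop:spinformula} and \ref{prop:three}.
\item \textbf{Role}: These handle the polynomials all of whose large prime factors split completely in $K(E[p])$.
\end{itemize}
\item \textbf{Spectrum of the Lagrangian operator}
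\begin{itemize}
\item \textbf{Relevant results}: Lemma \ref{lem:spectrum}.
\item \textbf{Role}: The eigenvalue $p^{-k}$ of $T$ produces the exponent $\lambda_k$.
\end{itemize}
\end{enumerate}

\subsection{Outline of the proof}
\begin{enumerate}
\item \textbf{Analytic estimates}: Sections \ref{sec:RH} and \ref{sec:split} contain the bounds for character sums and spins.
\item \textbf{Local Selmer groups}: In Section \ref{sec:local} we attach a Selmer group to each idele. Multiplying $f$ by a random unit idele gives a model distribution $\widetilde\PP_n$.
\item \textbf{Auxiliary places}: In Sections \ref{sec:aux} and \ref{sec:totsplit} we compare $f$ with its randomization by varying one or three large prime factors.
\item \textbf{Markov operators}: In Section \ref{sec:markov} we factor the generating series of the model and expand $\widetilde\PP_n$ to every order, for all $p$ and $q$.
\item \textbf{Conclusion}: Section \ref{sec:proof} bounds $\PP_n-\widetilde\PP_n$, and Section \ref{sec:explicit} deduces Theorem \ref{thm:explicit}.
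\end{enumerate}

\subsection{Relevant works}
Over number fields, the closest results are the following.
\begin{itemize}
\item Heath-Brown, Swinnerton-Dyer, and Kane \cite{HB94,SD08,Ka13} found the distribution of $2$-Selmer ranks in quadratic twist families with full rational $2$-torsion.
\item Klagsbrun, Mazur, and Rubin \cite{KMR14} developed Swinnerton-Dyer's Markov model for all $p$, ordering the twists by fans. Keliher and Park \cite{KP26} obtain the limit for twists ordered by the product of the ramified primes, assuming the extended Riemann hypothesis.
\item Smith \cite{Sm22} determined the limiting distribution of $2^\infty$-Selmer groups in many quadratic twist families. Lemma \ref{lem:system} is a version of his description of Selmer groups by classes, spins, and symbols.
\item Spins were introduced by Friedlander, Iwaniec, Mazur, and Rubin \cite{FIMR13}. Their products were studied by Koymans and Milovic \cite{KM21}, assuming a conjecture on short character sums. Section \ref{sec:spin} adapts the method of these two papers.
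\end{itemize}
Over function fields, and for the Markov chain, we mention the following.
\begin{itemize}
\item The bound of \cite{Pa22} is the only earlier estimate for $\PP_n$ that we know of. We take from that paper the splitting $f=f_*f^*$ and the idea of an auxiliary place.
\item Ellenberg and Landesman \cite{EL23} study Selmer groups of odd order in quadratic twist families for large $q$, by topological methods.
\item Xu and Zhu \cite{XZ23} computed the $\ell^2$-spectra of several corank chains, including those of alternating matrices, and derived expansions for random matrix statistics. Lemma \ref{lem:spectrum} is an analogue for $T$ in the norms $\|\cdot\|_R$.
\end{itemize}

\section{Effective theorems from the Riemann hypothesis}\label{sec:RH}

Unless stated otherwise, implied constants and the letter $C$ may depend on $E,p,q,R,A$, and $C$ may change from line to line. The symbol $\EE$ denotes an average. We identify finite places of $K$ with monic irreducible polynomials, and we fix an embedding $\mu_p\subset\mathbb C^\times$.

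Degrees in finite extensions of $K$ are taken over $\F_q$. Thus a Riemann--Roch space $\cL(D)$ has $q^{\deg D+O(1)}$ elements if $\deg D\geq0$. In a fixed function field, an effective divisor of degree at most $m$ has $o(m)$ distinct prime factors and $q^{o(m)}$ divisors, and at most $q^{m/2+o(m)}$ such divisors are squarefull.

\subsection{Effective Chebotarev density theorem}

The next statement is \cite[Proposition 6.4.8]{FJ08} combined with the Riemann--Hurwitz formula.

\begin{theorem}\label{thm:cheb}
Let $F/K$ be a tame Galois extension with group $G$, unramified outside a non-empty finite set $\Sigma$ of total degree $\deg\Sigma$. Let $G_d$ be the set of elements acting on the constants of $F$ by $x\mapsto x^{q^d}$. For every class function $\theta$ on $G$ with $|\theta|\leq1$,
\[
\sum_{w\notin\Sigma,\ \deg w=d}\theta(\Frob_w)=\frac{q^d}d\,\EE_{g\in G_d}\theta(g)+O\big(|G|\deg\Sigma\cdot q^{d/2}\big),
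\]
with an absolute implied constant.
\end{theorem}

\begin{lemma}\label{lem:hecke}
Let $\Oh$ be a ring of $S$-integers in a fixed finite extension of $K$. Let $\chi$ be a ray class character of $\Oh$ of order $p$ and modulus $\fm$ which is ramified at some prime. Extend it by zero to ideals not coprime to $\fm$. Then, with $\Lambda$ the von Mangoldt function,
\[
\sum_{\deg\fa=d}\Lambda(\fa)\chi(\fa)\ll\deg\fm\cdot q^{d/2},\qquad\sum_{\deg\fa=d}\chi(\fa)\ll q^{3d/4}\exp\big(C\sqrt{\deg\fm}\big).
\]
\end{lemma}
\begin{proof}
By Weil's theorem, $L(u,\chi)$ is a polynomial of degree $O(\deg\fm)$ whose inverse roots have absolute value at most $q^{1/2}$. This gives the first bound. On the circle $|u|=q^{-3/4}$ it follows that $|\log L(u,\chi)|\ll\sum_k\min(q^{k/4},\deg\fm\cdot q^{-k/4})\ll\sqrt{\deg\fm}$. Cauchy's estimate gives the second bound.
\end{proof}

\subsection{Short character sums}

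\begin{theorem}[{\cite[Theorem 2.1]{SS22}}]\label{thm:SS}
Let $\chi$ be a non-trivial Dirichlet character of $\F_q[t]$ to a squarefree modulus of degree $m$. For $1\leq k\leq m$ and $x\in\F_q[t]$,
\[
\Big|\sum_{\deg a<k}\chi(x+a)\Big|\leq(q^{1/2}+1)\binom{m-1}kq^{k/2}.
\]
\end{theorem}

\begin{proposition}\label{prop:short}
Fix a finite separable extension $K_0/K$ and an integer $r\geq3$. Assume either that $K_0=K$ and $q\geq2r^4$, or that $r=3$ and $p=2$. There is $\delta>0$ with the following property. Let $D$ be a divisor of $K_0$ of degree $H\geq1$. Let $\fm$ be a squarefree effective divisor which avoids the support of $D$ and the places above $\infty$, and suppose that $\deg\fm\leq\big(\binom r2+\frac12\big)H$. Let $\chi$ be a character of order $p$ of the units modulo $\fm$, extended by zero. Then for every residue $x$ modulo $\fm$,
\[
\sum_{a\in\cL(D)}\chi(x+a)\ll q^{(1-\delta)H}.
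\]
\end{proposition}
\begin{proof}
In the first case, $\cL(D)$ is the space of polynomials of degree at most $H$ multiplied by a unit modulo $\fm$. The sum vanishes if $H+1\geq\deg\fm$. Otherwise $\deg\fm\leq r^2H/2$, so Theorem \ref{thm:SS} and the inequality $\binom mk\leq(2.8m/k)^k$ bound it by $O((1.4r^2q^{1/2})^H)$. This suffices because $1.4r^2<q^{1/2}$.

In the second case we use the method of Burgess \cite{Bu63}. We may assume that $H$ is large. Let $\chi^*$ be the primitive character inducing $\chi$, with conductor $\ff$ of degree $m$. M\"obius inversion over the divisors $\fe$ of $\fm-\ff$ leaves $q^{o(H)}$ sums of $\chi^*$ over translates of $\cL(D-\fe)$. If $\deg\fe>H/100$, the trivial bound suffices. If $\deg\fe\leq H/100$ and $m\leq H/2$, the sum vanishes by Riemann--Roch.

So let $\deg\fe\leq H/100$ and $H/2<m\leq7H/2$. Fix a place $P$ above $\infty$. Since $0.28m<0.99H$, we may subtract a multiple of $P$ from $D-\fe$ and split the sum into cosets. It remains to save a power of $q^m$ in
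\[
B:=\sum_{a\in\cL(D')}\chi^*(x+a),\qquad\deg D'=0.28m+O(1).
\]
Let $D''$ be a multiple of $P$ of degree $0.05m+O(1)$. Let $a$ run over $\cL(D')$, let $b$ run over the elements of $\cL(D'-D'')$ that are invertible modulo $\ff$, and let $c$ run over $\cL(D'')$. Call the sizes of these sets $X,Y,Z$. Inclusion--exclusion gives $Y=q^{0.23m+o(m)}$. Replacing $a$ by $a+bc$ and averaging, we get
\[
|B|\leq\frac1{YZ}\sum_{y\bmod\ff}\nu(y)\Big|\sum_c\chi^*(y+c)\Big|,\qquad\nu(y):=\#\{(a,b)\mid x+a\equiv by\}.
\]

We have $\sum\nu(y)=XY$. For fixed $b_1,b_2$, the congruence $(x+a_1)b_2\equiv(x+a_2)b_1$ has at most as many solutions as $a_1b_2\equiv a_2b_1$. The latter forces $a_1b_2=a_2b_1$, because $\deg(2D'-D'')<m$. The solutions with $a_1=0$ number $Y^2$, and the divisor bound applies to the others. Hence $\sum\nu(y)^2\leq XYq^{o(m)}$.

Next expand $\sum_y|\sum_c\chi^*(y+c)|^{20}$. The tuples $(c_1,\dots,c_{20})$ in which every entry is repeated contribute $O(Z^{10}q^m)$. If $c_i$ differs from all other entries, Weil's bound shows that the sum over $y$ is at most $q^{m/2+o(m)}\prod_{j\neq i}q^{\deg\gcd(\ff,c_i-c_j)/2}$. Moreover,
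\[
\sum_{c\neq0}q^{\deg\gcd(\ff,c)/2}\leq\sum_{\fe\mid\ff}q^{\deg\fe/2}\big(\#\cL(D''-\fe)-1\big)\leq Zq^{o(m)}.
\]
So the twentieth moment is at most $Z^{20}q^{m/2+o(m)}$. By H\"older's inequality,
\[
|B|^{20}\leq(YZ)^{-20}(XY)^{19}Z^{20}q^{m/2+o(m)}=X^{20}q^{-m/100+o(m)}.\qedhere
\]
\end{proof}

\section{Splitting of polynomials and residue symbols}\label{sec:split}

\subsection{Some sets of places}

From now on $W:=E[p]$ is absolutely irreducible, $L:=K(W)$, and $\F_{q^e}$ is the constant field of $L$. The extension $L/K$ is tame, because the characteristic does not divide $6p$.

\begin{lemma}\label{lem:group}
If $p=2$ then $\Gamma=\SL_2(\F_2)$, and if $p$ is odd then $-1\in\Gamma$. In both cases $H^1(\Gamma,W)=0$, and $\Gamma$ contains an element $\sigma$ of order at least $3$ with $\mathrm{tr}\,\sigma\neq2$.
\end{lemma}
\begin{proof}
If $p$ divides $|\Gamma|$, then $\Gamma$ contains two transvections with different fixed lines, and these generate $\SL_2(\F_p)$. Otherwise $\dim W=2$ divides $|\Gamma|$. Then $p$ is odd, and $\Gamma$ contains $-1$, the only involution of $\SL_2(\F_p)$. In each case $\Gamma$ has a normal subgroup of order prime to $p$ without non-zero fixed vectors, so $H^1(\Gamma,W)=0$. For $p=2$ take $\sigma$ of order $3$. For odd $p$ take one of $\pm g$, where $g\neq\pm1$.
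\end{proof}

\begin{definition}
We use the following notation.
\begin{itemize}
\item $S_E$: the set consisting of $\infty$ and the places of bad reduction. We put $N_E:=\deg S_E$.
\item $S$: a fixed finite set containing $S_E$, such that the ring $\Oh$ of functions in $L$ regular away from the places above $S$ is a principal ideal domain.
\item $\cP_i$: the set of $w\notin S$ with $i(\Frob_w)=i$. Its elements of degree $d$ form $\cP_i(d)$.
\item $\cA(d)$: the set of generators, modulo $\Oh^{\times p}$, of the primes of $\Oh$ above $\cP_2(d)$. Each $w\in\cP_2(d)$ lies below exactly $|\Gamma|[\Oh^\times:\Oh^{\times p}]$ of them.
\item For a finite set $\Sigma\supset S$, the \emph{$\Sigma$-type} of a non-zero $\alpha\in\Oh$ coprime to $\Sigma\setminus S$ is its image in
\[
\cT_\Sigma:=\Big(\prod_{\mathfrak v\mid S}L_{\mathfrak v}^\times\times\prod_{v\in\Sigma\setminus S}(\Oh/v)^\times\Big)\otimes\F_p.
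\]
This group has at most $C^{\#\Sigma}$ elements. Functions of the type are set to zero when $\alpha$ is not coprime to $\Sigma\setminus S$.
\end{itemize}
\end{definition}

We write $\leg\alpha\beta$ for the $p$-th power residue symbol of $\Oh$, which is zero unless $\alpha$ and $\beta$ are coprime. Since $\mu_p\subset K$, we have $\leg{g\alpha}{g\beta}=\leg\alpha\beta$ for $g\in\Gamma$. We shall use three further facts.
\begin{itemize}
\item[(R1)] For non-zero $\alpha,\beta$ we have $\leg\alpha\beta=\kappa\leg\beta\alpha$, where $\kappa\in\mu_p$ depends only on the $S$-types.
\item[(R2)] The Artin symbol of $\alpha\Oh$ in an abelian extension of $L$ of exponent $p$, unramified outside $\Sigma$, depends only on the $\Sigma$-type of $\alpha$.
\item[(R3)] If $\alpha\in\cA(d)$ lies above $w$, then $w=\varepsilon N_{L/K}\alpha$, where $\varepsilon$ is an $S$-unit of $K$ whose class modulo $p$-th powers depends only on the $S$-type of $\alpha$.
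\end{itemize}
The first two are forms of the reciprocity law. For the third, $\varepsilon$ is determined by the leading coefficient of $N_{L/K}\alpha$ and its valuations at the finite places of $S$.

\subsection{Splitting of polynomials over finite fields}

Let $\omega(f)$ be the number of distinct prime factors of $f$. Given $z\geq1$, write $f=f_*f^*$, where the prime factors of $f_*$ have degree at most $z$ and those of $f^*$ have degree greater than $z$. We call $f$ \emph{$z$-smooth} if $f^*=1$.

\begin{lemma}\label{lem:anatomy}
For fixed $C\geq1$, with constants depending only on $C$ and $q$,
\begin{equation}\label{eq:rankin}
\sum_{h\ z\text{-smooth}}C^{\omega(h)}q^{-\deg h}\exp(\deg h/z)\ll z^{O(1)}.
\end{equation}
For $z\leq n$, the sum of $q^{-n}C^{\omega(f)}$ is
\begin{enumerate}
\item $\ll n^{O(1)}$ over all $f\in F_n$;
\item $\ll n^{O(1)}\exp(-m/z)$ over the $f\in F_n$ with $\deg f_*\geq m$;
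\item $\ll n^{O(1)}q^{-z}$ over the $f\in F_n$ for which $f^*$ is not squarefree;
\item $\ll z^{O(1)}n^{-1}\log n$ over the $f\in F_n$ for which $f^*$ is a product of at most two primes, provided that $z\leq\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $q\geq5$, the sum in \eqref{eq:rankin} is $\prod_{\deg v\leq z}(1+O(q^{-\deg v}))$. Taking $z=n$ gives (1). Parts (2) and (3) follow by summing (1) over $f_*$ and over the repeated prime, respectively. In (4) we may assume $\deg f_*\leq n/2$, by (2). There are then $O(q^{n-\deg f_*}n^{-1}\log n)$ choices of $f^*$ for each $f_*$, and we apply \eqref{eq:rankin}.
\end{proof}

\subsection{Equidistribution of local characters}

For $v\notin S$, let $\Xi(v)$ be the set of characters of $(\Oh/v)^\times$ of order $p$, extended by zero. Its size is bounded.

\begin{lemma}\label{lem:sieve}
For any complex numbers $a_\alpha$ with $|a_\alpha|\leq1$,
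\[
\sum_{v\notin S,\ \deg v=d'}\ \sum_{\xi\in\Xi(v)}\Big|\sum_{\alpha\in\cA(d)}a_\alpha\xi(\alpha)\Big|\ll d'q^{d+d'-\min(d,d')/4}.
\]
\end{lemma}
\begin{proof}
Replace the absolute values by unimodular coefficients and apply Cauchy--Schwarz in $\alpha$. The square of the left side is then
\[
\ll q^d\sum_{v,\xi}\sum_{v',\xi'}\Big|\sum_{\alpha\in\cA(d)}\xi\overline{\xi'}(\alpha)\Big|.
\]
The terms with $v=v'$ contribute $O(q^{2d+d'})$. Let $v\neq v'$. The inner sum vanishes unless $\xi\overline{\xi'}$ is trivial on $\Oh^\times$, in which case $\xi\overline{\xi'}$ is a ramified ray class character. Higher prime powers and primes not above $\cP_2$ contribute $O(q^{d/2})$ to the first sum of Lemma \ref{lem:hecke}. So the inner sum is $O(d'q^{d/2})$, and these terms contribute $O(d'q^{3d/2+2d'})$.
\end{proof}

\subsection{Equidistribution of spins}\label{sec:spin}

\begin{definition}
Let $\Gamma_0:=\Gamma$ if $p$ is odd, and let $\Gamma_0$ be the subgroup of order $3$ if $p=2$. Put $r:=|\Gamma_0|$, $K_0:=L^{\Gamma_0}$, and $\Oh_0:=\Oh\cap K_0$. Fix a basis of $W$, and let $\tau:\mathrm{End}(W)\to\F_p$ be the upper left matrix entry. Let $c(g)\in\{1,\dots,p\}$ be congruent to $\tau(g)-1$. The \emph{spin} of a non-zero $\alpha\in\Oh$ is
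\[
[\alpha]:=\prod_{1\neq g\in\Gamma_0}\leg{g\alpha}\alpha^{c(g)}.
\]
\end{definition}

The element $\sigma$ of Lemma \ref{lem:group} lies in $\Gamma_0$. Since $\sigma+\sigma^{-1}$ is the scalar $\mathrm{tr}\,\sigma$,
\begin{equation}\label{eq:sigma}
c(\sigma)+c(\sigma^{-1})\equiv\mathrm{tr}\,\sigma-2\not\equiv0\pmod p.
\end{equation}

\begin{theorem}\label{thm:spin}
Suppose that $p=2$ or $q\geq2|\Gamma|^4$. There is $\delta>0$ such that
\[
\sum_{\alpha\in\cA(d)}\xi(\alpha)[\alpha]^b\ll q^{(1-\delta)d}
\]
whenever $1\leq b<p$, $\deg(\Sigma\setminus S)\leq\delta d$, and $\xi$ is a character of $\cT_\Sigma$.
\end{theorem}
\begin{proof}
Let $s(\fa)$ be the average of $\xi(\alpha)[\alpha]^b$ over the generators $\alpha$ of the ideal $\fa$, taken modulo $\Oh^{\times p}$. It suffices to save a power of $q^d$ in $\sum_{\deg\fa=d}\Lambda(\fa)s(\fa)$. We prove two estimates. First, for $d_1+d_2=d$ and coefficients bounded by $1$,
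\begin{equation}\label{eq:II}
\sum_{\deg\fa=d_1}\sum_{\deg\fb=d_2}a_\fa a'_\fb\,s(\fa\fb)\ll q^{d-\min(d_1,d_2)/8+o(d)}.
\end{equation}
Second, there are $\delta_0,\delta_1>0$ such that
\begin{equation}\label{eq:I}
\sum_{\deg\fa=d,\ \fd\mid\fa}s(\fa)\ll q^{(1-\delta_1)d}\qquad\text{if }\deg\fd\leq\delta_0d\text{ and }\deg(\Sigma\setminus S)\leq\delta_0d.
\end{equation}
The theorem then follows from Vaughan's identity
\[
\Lambda=\Lambda_{\leq y}+\mu_{\leq y}*\deg{}-\mu_{\leq y}*\Lambda_{\leq y}*1+\mu_{>y}*(\Lambda_{>y}*1),
\]
in which $\mu$ is the M\"obius function, subscripts restrict the degree, and $y=\frac14\min(\delta_0,\delta_1)d$.

\step{Bilinear sums}

Put $\alpha^\natural:=\prod_{1\neq g\in\Gamma_0}(g\alpha)^{c(g)+c(g^{-1})}$. By (R1) and Galois invariance, $[\alpha\beta]=\kappa[\alpha][\beta]\leg{\alpha^\natural}\beta$, where $\kappa$ depends only on the $S$-types. Write $s(\fa\fb)$ as an average over generators $\alpha$ of $\fa$ and $\beta$ of $\fb$, fix their $S$-types, and apply Cauchy--Schwarz in $\beta$. The square of the sum in \eqref{eq:II} is then
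\[
\ll q^{d_2}\sum_{\alpha_1,\alpha_2}\Big|\sum_{\deg\fb=d_2}\leg{\gamma}{\fb}^b\Big|,\qquad\gamma:=\alpha_1^\natural(\alpha_2^\natural)^{p-1}.
\]
If the ideal $\gamma\Oh$ is not a $p$-th power, the inner sum is $\ll q^{3d_2/4+o(d)}$ by Lemma \ref{lem:hecke}.

Suppose that it is a $p$-th power. Let $v$ be a prime of $\Oh_0$ dividing $N_{L/K_0}\alpha_1$ exactly once. Then $v$ splits completely in $L$, and exactly one $\fq\mid v$ divides $\alpha_1$. The valuation of $\alpha_1^\natural$ at $\sigma\fq$ is prime to $p$ by \eqref{eq:sigma}, so $v$ divides $N_{L/K_0}\alpha_2$. Hence the norm of $\alpha_1\Oh$ is a squarefull ideal times a divisor of the norm of $\alpha_2\Oh$. This leaves at most $q^{d_1/2+o(d)}$ choices of $\alpha_1$ for each $\alpha_2$, and \eqref{eq:II} follows.

\step{Linear sums: reduction to translates}

Let $N:=\lfloor d/|\Gamma|\rfloor$, and write $(\infty)$ for the pullback of the divisor $\infty$ to $L$ or $K_0$. The places above $S$ generate the divisor class group of $L$. So each of the $O(1)$ classes of degree $d$ contains a divisor $D$ such that $D-N(\infty)$ is supported above $S$ and has bounded coefficients. Up to constants, the ideals in this class correspond to the $\alpha\in\cL(D)$ for which $\mathrm{div}(\alpha)+D$ avoids the places above $S$.

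By (R1), $s(\alpha\Oh)$ equals $[\alpha]^b$ times a bounded function of the $\Sigma$-type of $\alpha$. The contribution of the class to \eqref{eq:I} is therefore $\sum_{\alpha\in\cL(D)}\Theta(\alpha)[\alpha]^b$. Here $|\Theta|\leq1$, and $\Theta$ incorporates that function, the condition $\fd\mid\alpha$, and the condition above $S$.

On $K_0$, let $D_0:=N(\infty)-C\sum_{v\mid S}v$ for a large integer $C$, so that $\deg D_0=d/r+O(1)$. Let $\fQ$ be the ideal $N_{L/K_0}\fd\cdot\prod_{v\in\Sigma\setminus S}v$ of $\Oh_0$, which has degree at most $3\delta_0d$. One-units are $p$-th powers, so adding an element of $\cL(D_0-\fQ)\subset K_0$ does not change $\Theta$, nor the $S$-type of an element in its support. Our sum thus equals
\begin{equation}\label{eq:lines}
\sum_{\beta\in\cL(D)}\Theta(\beta)\,\EE_{a\in\cL(D_0-\fQ)}[\beta+a]^b.
\end{equation}

\step{Linear sums: exceptional elements}

With $\{g,g'\}$ running over the two-element subsets of $\Gamma$, put
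\[
P_1(\beta):=\prod_{\{g,g'\}}(g\beta-g'\beta)^2,\qquad P_2(\beta):=\sum_{\{g,g'\}}\frac{P_1(\beta)}{(g\beta-g'\beta)^2}.
\]
Let $\delta_0>0$ be small. We claim that all but $q^{(1-\delta_0)d+o(d)}$ elements $\beta\in\cL(D)$ satisfy the following conditions.
\begin{itemize}
\item[(i)] $P_1(\beta)\neq0$, and the places of $K$ outside $S$ dividing both $P_1(\beta)$ and $P_2(\beta)$ have total degree at most $\delta_0d$.
\item[(ii)] The primes of $\Oh$ dividing $\sigma\beta-\beta$ exactly once have total degree at least $d/4$.
\end{itemize}

For (i) we argue as in Ekedahl's sieve \cite{Ek91}. Choose a $K$-basis of $L$ whose last element generates $L/K$. After a fixed rescaling of the basis, $\cL(D)$ has bounded index in the set of elements whose coordinates are polynomials of degree at most $N+O(1)$. The $g\beta$ are independent linear forms in the coordinates. So $P_1$ and $P_2$ are coprime polynomials over $K$, and we clear their denominators. The leading coefficient of $P_1$ in the last variable is a non-zero constant. The resultant $P_3$ in that variable is a non-zero polynomial in the other coordinates.

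The proportion of $\beta$ at which $P_1$ or $P_3$ vanishes is $O(q^{-N})$. Fix the other coordinates with $P_3\neq0$. A squarefree common divisor $h$ of $P_1(\beta)$ and $P_2(\beta)$ divides the value of $P_3$, so there are $q^{o(d)}$ choices for $h$. The condition $h\mid P_1(\beta)$ confines the last coordinate to $q^{o(d)}$ classes modulo $h$. If $\deg h>\delta_0d$, this is a proportion at most $q^{-\min(\delta_0d,N)+o(d)}$.

For (ii), the ideal $(\sigma\beta-\beta)\Oh$ has degree at most $d+O(1)$, and it determines $\sigma\beta-\beta$ up to $d^{O(1)}$ possibilities. If (ii) fails, this ideal is a squarefull ideal times one of degree less than $d/4$. There are at most $q^{5d/8+o(d)}$ such ideals. Since $\sigma$ has order at least $3$, the kernel of $\sigma-1$ on $\cL(D)$ has $O(q^{d/3})$ elements. As $5/8+1/3<1$, the claim follows.

\step{Linear sums: conclusion}

Fix $\beta$ satisfying (i) and (ii) with $\Theta(\beta)\neq0$. Since $g(\beta+a)\equiv g\beta-\beta$ modulo $\beta+a$, (R1) gives
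\[
[\beta+a]=\kappa\prod_{1\neq g\in\Gamma_0}\leg{\beta+a}{g\beta-\beta}^{c(g)}
\]
with $\kappa$ independent of $a$. Group the primes of the denominators by the prime $v$ of $\Oh_0$ below them. The factor at $v$ depends only on $a$ modulo $v$.

Fix $\fq\mid v$, and say that a pair $\{g_1,g_2\}\subset\Gamma_0$ \emph{collides} if $g_1\beta\equiv g_2\beta\bmod\fq$. If no pair collides, the factor at $v$ is $1$. Let $\fe$ be the product of the $v$ with at least two colliding pairs. By (i), $\deg\fe\leq2\delta_0d$.

Suppose that exactly one pair $\{g_1,g_2\}$ collides. The common residue $x_v$ is the only multiple root of $\prod_{g\in\Gamma_0}(X-g\beta)$ modulo $v$, so it lies in $\Oh_0/v$. The primes above $v$ occurring in the denominators are $g_1^{-1}\fq$ and $g_2^{-1}\fq$, and $\beta\equiv x_v$ modulo each of them. Hence the factor at $v$ is $\chi_v(x_v+a)$, where $\chi_v$ is a character of $(\Oh_0/v)^\times$ with $\chi_v^p=1$, extended by zero. Let $\fm$ be the product of the primes $v\nmid\fQ$ of this kind, and let $\chi:=\prod_{v\mid\fm}\chi_v$. Since $\fm^2$ divides the discriminant of $\beta$ over $K_0$, we have $\deg\fm\leq(r-1)d/2+O(1)$.

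We check that $\chi$ is non-trivial. If $5r\delta_0<1/4$, then (ii) provides a prime $\fq\nmid\fQ\fe$ dividing $\sigma\beta-\beta$ exactly once. Its only colliding pair is $\{1,\sigma\}$. The decomposition group of $\fq$ in $\Gamma_0$ preserves this pair under left multiplication. It is therefore trivial, because $\sigma^2\neq1$. So the two primes $\fq$ and $\sigma^{-1}\fq$ give $\chi_v=\leg\cdot v^{c(\sigma)+c(\sigma^{-1})}$, which is non-trivial by \eqref{eq:sigma}.

On each coset of $\cL(D_0-\fQ-\fe)$, the function $[\beta+a]^b$ is thus a constant times $\chi^b(x+a)$. The divisor $D_0-\fQ-\fe$ has degree $H\geq(1/r-5\delta_0)d-O(1)$. Hence $\deg\fm\leq\big(\binom r2+\frac12\big)H$ if $\delta_0$ is small and $d$ is large. Proposition \ref{prop:short} now saves a power of $q^d$ in the average in \eqref{eq:lines}. This proves \eqref{eq:I}.
\end{proof}

\section{Local Selmer groups}

\subsection{Local twists}\label{sec:local}

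\begin{definition}
Let $\eta=(\eta_v)_v$ be an idele of $K$, and let $\chi_v$ be the Kummer character of $\eta_v$. Let $\cH_v(\eta_v)\subset H^1(K_v,W)$ be the Kummer image of $E^{\chi_v}(K_v)/\pi$. We put
\[
\Sel(\eta):=\{c\in H^1(K,W)\mid c_v\in\cH_v(\eta_v)\text{ for all }v\},\qquad\rk(\eta):=\dim\Sel(\eta).
\]
For a principal idele $f$ we have $\Sel(f)=\Sel_\pi(E^{\chi_f})$.
\end{definition}

We recall the following standard facts from \cite[Section 4]{PR12}, \cite[Section 5]{KMR13}, and \cite[Sections 5--7]{KMR14}. See \cite[Section 5.1]{Pa22} for the present setting.
\begin{itemize}
\item Each $H^1(K_v,W)$ carries a non-degenerate quadratic form inducing the local Tate pairing. The values of these forms on a global class add up to zero.
\item Each $\cH_v(\eta_v)$ is Lagrangian, of dimension $\dim H^0(K_v,W)$. It is the unramified subgroup $H^1_{ur}$ if $v\notin S_E$ and $\eta_v$ is a unit.
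\item By Poitou--Tate duality, the classes satisfying the conditions at all $v\neq w$ have Lagrangian image in $H^1(K_w,W)$.
\end{itemize}
The tame fundamental group of $\PP^1\setminus S_E$ has $N_E$ topological generators. So the classes unramified outside $S_E$ form a space of dimension at most $2N_E$, and
\begin{equation}\label{eq:rankbound}
\rk(\eta)\leq2N_E+2\#\{v\notin S_E\mid\eta_v\text{ is not a unit}\}.
\end{equation}

\begin{lemma}\label{lem:ramified}
Let $w\notin S_E$, and let $\varpi$ be a uniformizer at $w$. Then $\cH_w(\varpi)\cap H^1_{ur}=0$. Suppose that $\Frob_w=1$ in $\Gamma$. Identify $H^1(K_w,W)$ with $K_w^\times\otimes W$ using $\zeta_p$, and let $\bu$ be a unit with residue symbol $\zeta_p$. Then
\[
\cH_w(\varpi)=\{\varpi\otimes m+\bu\otimes\partial m\mid m\in W\}.
\]
Here $\partial=0$ if $p$ is odd, and $\partial m=(\Frob_w-1)\tilde m$ with $2\tilde m=m$ if $p=2$.
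\end{lemma}
\begin{proof}
Write the Kummer character of $\varpi$ as $\chi=\zeta_p^a$. For odd $p$ we have $E^\chi[\pi^2]=W\otimes\F_p[\pi]/\pi^2$, with Galois action twisted by $1-a\pi$. So the Kummer class of $m\in H^0(K_w,W)$ is $g\mapsto-a(g)m$. For $p=2$ we have $E^\chi[4]=E[4]\otimes\chi$, and the class is $g\mapsto a(g)m+(g-1)\tilde m$. In both cases it is ramified when $m\neq0$. By dimension, these classes fill $\cH_w(\varpi)$.
\end{proof}

The next two statements are essentially \cite[Propositions 7.2, 9.3, and 9.4]{KMR14}.

\begin{proposition}\label{prop:change}
Let $\eta$ be an idele which is a unit at $w\notin S_E$. Let $t_\eta(w)$ be the dimension of the image of $\Sel(\eta)$ in $H^1(K_w,W)$. Let $\eta'$ be obtained by replacing $\eta_w$ with a uniformizer $\varpi$, and put $i=i(\Frob_w)$. Then
\[
\rk(\eta')-\rk(\eta)=i-2t_\eta(w),
\]
except when $i=2$ and $t_\eta(w)=0$. In that case the difference is $2$ for exactly one of the $p$ classes of uniformizers modulo $p$-th powers, and $0$ for the others.
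\end{proposition}
\begin{proof}
Let $V\subset H^1(K_w,W)$ be the Lagrangian given by Poitou--Tate duality. Then $t_\eta(w)=\dim(V\cap H^1_{ur})$, and the difference of ranks is $\dim(V\cap\cH_w(\varpi))-t_\eta(w)$. The case $i=0$ is trivial. For $i=1$ the only Lagrangians are $H^1_{ur}$ and $\cH_w(\varpi)$. For $i=2$ there are two families of $p+1$ Lagrangians. Distinct members of one family are transverse, and members of different families meet in a line. By Lemma \ref{lem:ramified}, one family consists of $H^1_{ur}$ and the $p$ spaces $\cH_w(\varpi)$. This gives every case.
\end{proof}

\begin{lemma}\label{lem:governing}
Let $F_\eta$ be the extension of $L$ cut out by the restrictions of the classes in $\Sel(\eta)$. It is tame and Galois over $K$, and $\Gal(F_\eta/L)\cong\Hom(\Sel(\eta),W)$. Every character of $\Gal(F_\eta/K)$ factors through $\Gamma$. The average of $\delta_{\rk(\eta')}$ over $\varpi$ is a class function of $\Frob_w\in\Gal(F_\eta/K)$, whose mean over the lifts of $g\in\Gamma$ is $T^{i(g)}\delta_{\rk(\eta)}$.
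\end{lemma}
\begin{proof}
Put $j=\rk(\eta)$. Evaluation embeds $\Gal(F_\eta/L)$ as a $\Gamma$-submodule of $\Hom(\Sel(\eta),W)\cong W^j$. If this submodule were proper, absolute irreducibility would give a non-zero class with trivial restriction to $L$, contrary to $H^1(\Gamma,W)=0$. The statement on characters follows because $W^j$ has no non-zero quotient with trivial action.

The number $t_\eta(w)$ is the rank of the map $c\mapsto c(\Frob_w)\in W/(g-1)W$. Over the lifts of $g$, this is a uniformly distributed $i(g)\times j$ matrix. Apply Proposition \ref{prop:change}. If $i(g)=1$, the rank rises with probability $p^{-j}$ and falls otherwise. If $i(g)=2$, it rises by $2$ with probability $p^{-2j-1}$ and falls by $2$ with probability $(1-p^{-j})(1-p^{1-j})$. These are the transition probabilities of $T$ and $T^2$.
\end{proof}

\begin{definition}
Let $\UU$ be the group of ideles that are $1$ at $\infty$ and units elsewhere, with its Haar probability measure. We regard each $\psi\in\widehat\Gamma$ as an idele class character, and we let $U\subset\UU$ be their common kernel. Note that $U$ contains the local units at every $w\notin S_E$. The \emph{model distribution} is
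\[
\widetilde\PP_n:=\EE_{f\in F_n}\EE_{\varepsilon\in U}\,\delta_{\rk(f\varepsilon)}.
\]
Fix an integer $a$ in the residue class of Theorem \ref{thm:main}. For a monic polynomial $h$ and $\varepsilon\in\UU$, let $\eta(h,\varepsilon)$ be the idele equal to $t^a$ at $\infty$ and to $h\varepsilon_v$ at finite places $v$. Put
\[
\rho_\psi(h):=\EE_{\varepsilon\in\UU}\,\psi(\eta(h,\varepsilon))\,\delta_{\rk(\eta(h,\varepsilon))},\qquad M_{\psi,d}:=\EE_{g\in\Gamma_d}\,\psi(g)T^{i(g)},
\]
where $\Gamma_d$, for $d\geq1$, is as in Theorem \ref{thm:cheb}.
\end{definition}

Let $f\in F_n$, with $n$ in the class of $a$. At $\infty$, $f$ is $t^n$ times a one-unit. Hence $\rk(\eta(f,\varepsilon))=\rk(f\varepsilon)$ and $\psi(\eta(f,\varepsilon))=\psi(\varepsilon)$. The affine line has no non-trivial geometric tame covers, so exactly $e$ characters $\psi$ are trivial on $\UU$. By orthogonality,
\begin{equation}\label{eq:model}
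\widetilde\PP_n=\frac1e\sum_{\psi\in\widehat\Gamma}\EE_{f\in F_n}\,\rho_\psi(f).
\end{equation}

\begin{proposition}\label{prop:onestep}
There is a constant $C$, depending only on $p$ and $R$, such that for all monic $h$ and all $d\geq1$,
\[
\Big\|\sum_{\deg w=d}\rho_\psi(hw)-\frac{q^d}dM_{\psi,d}\,\rho_\psi(h)\Big\|_R\leq C^{N_E+\omega(h)}(1+\deg h)q^{d/2},
\]
where $w$ runs over the monic irreducible polynomials.
\end{proposition}
\begin{proof}
Let $\Sigma$ consist of $S_E$ and the primes dividing $h$. By \eqref{eq:rankbound}, the terms with $w\in\Sigma$ fit into the error. For $w\notin\Sigma$, invariance of Haar measure shows that $\eta(hw,\varepsilon)$ is distributed as $\eta(h,\varepsilon)$ times an independent random uniformizer placed at $w$. This uniformizer multiplies the value of $\psi$ by $\psi(\Frob_w)$.

Fix $\eta=\eta(h,\varepsilon)$. By Lemma \ref{lem:governing} and \eqref{eq:rankbound}, the field $F_\eta$ has constant field $\F_{q^e}$ and degree at most $C^{N_E+\omega(h)}$. It is unramified outside $\Sigma$. Apply Theorem \ref{thm:cheb}, evaluate the main term by Lemma \ref{lem:governing}, and average over $\varepsilon$.
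\end{proof}

\subsection{Auxiliary places}\label{sec:aux}

\begin{definition}
Fix a function $\phi$ on $\Z_{\geq0}$ with $|\phi(j)|\leq p^{Rj}$. All estimates will be uniform in $\phi$. Put
\[
\Delta(f):=\phi(\rk(f))-\EE_{\varepsilon\in U}\,\phi(\rk(f\varepsilon)).
\]
If $w\notin S$ divides $f$ exactly once, let $\varepsilon_w$ run over the local units at $w$, and put
\[
\Delta'_w(f):=\phi(\rk(f))-\EE_{\varepsilon_w}\phi(\rk(f\varepsilon_w)),\qquad\Delta''_w(f):=\Delta(f)-\Delta_w'(f).
\]
\end{definition}

These quantities are $O(C^{\omega(f)})$ by \eqref{eq:rankbound}. By Proposition \ref{prop:change}, $\Delta_w'(f)=0$ unless $w\in\cP_2$. In the rest of this section, $h$ is monic and $\Sigma:=S\cup\{v\mid h\}$.

\begin{proposition}\label{prop:aux}
For $i\in\{0,1,2\}$ and $d\geq1$,
\[
\sum_{w\in\cP_i(d),\ w\nmid h}\Delta_w''(hw)\ll C^{\omega(h)}(1+\deg h)q^{d/2}.
\]
\end{proposition}
\begin{proof}
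Let $Y$ be the product of the local unit groups at the finite places of $\Sigma$, modulo $p$-th powers. For $y\in Y$, let $\eta_y$ be an idele equal to $t^{d+\deg h}$ at $\infty$, to $hy$ at the other places of $\Sigma$, and to $1$ elsewhere. Let $\Psi(y,w)$ be the average of $\phi(\rk(\eta_y'))$ over the uniformizers at $w$, in the notation of Proposition \ref{prop:change}. Fourier inversion on $Y$ gives
\[
\Delta''_w(hw)=\Psi(w,w)-\EE_{\varepsilon\in U}\Psi(w\varepsilon,w)=\sum_{\xi\in\widehat Y,\ \xi|_U\neq1}\EE_{y\in Y}\,\overline\xi(y)\,\xi(w)\Psi(y,w).
\]

Fix $\xi$ and $y$. Put $F:=F_{\eta_y}$ and $G:=\Gal(F/K)$. By class field theory, $\xi(w)=\tilde\xi(\Frob_w)$ for a Galois character $\tilde\xi$ of order $p$, unramified outside $\Sigma$, whose restriction to $\UU$ is $\overline\xi$. We claim that $\tilde\xi$ is non-trivial on $\Gal(\overline K/F\overline\F_q)$.

Suppose that it is trivial. The group $\Gal(F\overline\F_q/K)$ is a subgroup of $G\times\widehat\Z$ which surjects onto $G$, so its commutator subgroup is $[G,G]\times0$. Hence $\tilde\xi$ extends to $G\times\widehat\Z$. By Lemma \ref{lem:governing}, it is then the product of an element of $\widehat\Gamma$ and a constant field character. Such a character is trivial on $U$, which is a contradiction.

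Both $\Psi(y,w)$ and the condition $w\in\cP_i$ depend only on the class of $\Frob_w$ in $G$. By the claim, the main term of Theorem \ref{thm:cheb} for $\sum_w\xi(w)\Psi(y,w)$ vanishes. The error terms add up to the stated bound.
\end{proof}

\subsection{Totally split places}\label{sec:totsplit}

Let $f=hw_1\cdots w_k$, where the $w_i\in\cP_2$ are distinct and do not divide $h$. Choose generators $\alpha_i$ of primes of $\Oh$ above the $w_i$. We identify $K_{w_i}$ with the completion of $L$ at $\alpha_i$, and take $\bu_i$ and $\partial_i$ as in Lemma \ref{lem:ramified}. Write $\leg\alpha\beta=\zeta_p^{\langle\alpha,\beta\rangle}$, and set
\[
x_{ij}:=\sum_{g\in\Gamma}\langle g\alpha_j,\alpha_i\rangle\,g\in\F_p[\Gamma],
\]
omitting $g=1$ when $i=j$. Let $|x|$ be the sum of the coefficients of $x\in\F_p[\Gamma]$. Below, ``the types'' means the $\Sigma$-types of the $\alpha_i$, with $h$ and the degrees of the $w_i$ fixed. By (R2) and (R3), the class of $f$ at $w_i$ is $\alpha_i\bu_i^{y_i}$, where
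\begin{equation}\label{eq:y}
y_i=\sum_j|x_{ij}|+(\text{a function of the types}).
\end{equation}
Let $H_\Sigma\subset H^1(K,W)$ be the space of classes unramified outside $\Sigma$.

\begin{lemma}\label{lem:system}
The types determine the maps $\partial_i$, a subspace $\mathcal R\subset H_\Sigma\oplus W^k$, and linear maps $B_i:H_\Sigma\to W$ with the following properties. The classes satisfying the local conditions of $f$ away from the $w_i$ correspond to the elements $(c_0,m_1,\dots,m_k)$ of $\mathcal R$. The localization of such a class at $w_i$ is
\[
\alpha_i\otimes m_i+\bu_i\otimes\Big(B_ic_0+\sum_jx_{ij}m_j\Big).
\]
Consequently, $\Sel(f)$ is cut out in $\mathcal R$ by the equations
\begin{equation}\label{eq:system}
B_ic_0+\sum_jx_{ij}m_j=(y_i+\partial_i)m_i\qquad(1\leq i\leq k).
\end{equation}
Multiplying the idele $f$ by a unit at $w_i$ only changes $y_i$.
\end{lemma}
\begin{proof}
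The restriction to $L$ of $\mathrm{cor}_{L/K}(\alpha_j\otimes m)$ is $\sum_gg\alpha_j\otimes gm$. So its localization at $w_i$ is $\bu_i\otimes x_{ij}m$, plus $\alpha_i\otimes m$ if $i=j$. It is unramified outside $S\cup\{w_j\}$. Hence every class unramified outside $\Sigma\cup\{w_1,\dots,w_k\}$ is uniquely of the form
\[
c_0+\sum_j\mathrm{cor}_{L/K}(\alpha_j\otimes m_j),\qquad c_0\in H_\Sigma.
\]
At $v\in\Sigma$, the types determine the localizations of the corestrictions. By (R3) they also determine $\cH_v(f)$. So they determine $\mathcal R$. Let $B_ic_0$ be the value of $c_0|_L$ at the Frobenius element of $\alpha_i\Oh$. By (R2), the types determine $B_i$. For $p=2$ they determine $\partial_i$ by (R2) applied to $L(E[4])/L$. The equations follow from Lemma \ref{lem:ramified}.
\end{proof}

\begin{proposition}\label{prop:spinformula}
Given $h$ and $d$, there are functions $\theta_b\ll C^{\omega(h)}$ on $\cT_\Sigma$ such that
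\[
\Delta'_w(hw)=\sum_{b=1}^{p-1}\theta_b(\alpha)[\alpha]^b
\]
whenever $\alpha\in\cA(d)$ lies above a place $w\nmid h$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:system} with $k=1$. Let $\eta$ be the idele $f=hw$ with its component at $w$ replaced by $1$. Then $\Sel(\eta)=\mathcal R\cap H_\Sigma$, so the type determines $j:=\rk(\eta)$ and $t_\eta(w)$. If $t_\eta(w)\neq0$, then $\Delta_w'(f)=0$ by Proposition \ref{prop:change}. Otherwise the image of $\mathcal R$ at $w$ is $\cH_w(\alpha\bu_1^{y^*})$ for a unique $y^*\in\F_p$, and
\[
\Delta_w'(f)=\frac{\phi(j+2)-\phi(j)}p\sum_{b=1}^{p-1}\zeta_p^{b(y^*-y_1)}.
\]
In this case $\mathcal R$ surjects onto $W$. Choose a linear section $m\mapsto(c_0(m),m)$ depending only on the type. Then $B_1\circ c_0+x_{11}=y^*+\partial_1$ as endomorphisms of $W$. Apply $\tau$ and subtract \eqref{eq:y} to obtain
\[
y^*-y_1=\sum_{1\neq g\in\Gamma}(\tau(g)-1)\langle g\alpha,\alpha\rangle+(\text{a function of the type}).
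\]
This proves the proposition for odd $p$.

For $p=2$, it remains to show that $\leg{\iota\alpha}\alpha$ depends only on the type when $\iota\in\Gamma$ is an involution. Consider the binary quadratic form $x\mapsto\mathrm{Tr}_{L/L^\iota}(\alpha x^2)$ over $L^\iota$. At the place below $\alpha\Oh$ it is diagonal with entries $\alpha$ and $\iota\alpha$, so its Hasse invariant there is $\leg{\iota\alpha}\alpha$. At the other places not above $S$ it is unimodular, with trivial invariant. Above $S$ its isometry class depends only on the type. The product formula finishes the proof.
\end{proof}

\begin{proposition}\label{prop:three}
Let $p$ be odd, and let $z<d_1,d_2,d_3\leq n$. Summing over distinct $w_i\in\cP_2(d_i)$ not dividing $h$, we have
\[
\sum_{w_1,w_2,w_3}\Delta'_{w_1}(hw_1w_2w_3)\ll C^{\omega(h)}n\,q^{d_1+d_2+d_3-z/4}.
\]
\end{proposition}
\begin{proof}
We sum over $\alpha_i\in\cA(d_i)$ instead. Fix the types and the elements $x_{ii}$. There are $O(C^{\omega(h)})$ choices, and each of these conditions involves a single $\alpha_i$. By (R1), for $i<j$ the element $x_{ji}$ is obtained from $x_{ij}$ by the involution $g\mapsto g^{-1}$ and a translation determined by the types. Equations \eqref{eq:y} and \eqref{eq:system} therefore express $\Delta_{w_1}'$ as a function of $(x_{12},x_{13},x_{23})$. They define this function on all of $\F_p[\Gamma]^3$, and it is $O(C^{\omega(h)})$.

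We claim that its mean is zero. Let $x_0\in\F_p[\Gamma]$ be the sum of the two group elements $1$ and $-1$. It is fixed by the involution, it acts as zero on $W$, and $|x_0|=2$. For $s\in\F_p$, translation by $(sx_0,sx_0,-sx_0)$ adds $4s$ to $y_1$ and leaves the rest of \eqref{eq:system} unchanged. By the definition of $\Delta'_{w_1}$, the sum over these translates vanishes. This proves the claim.

It now suffices to bound the sum of each non-trivial character of $(x_{12},x_{13},x_{23})$. Suppose that the character is non-trivial on $x_{ij}$, and fix the third generator. The factor coming from $x_{ij}$ is $\prod_g\leg{\alpha_j}{g^{-1}\alpha_i}^{b_g}$, where the $b_g\in\{1,\dots,p\}$ are not all equal to $p$. As a function of $\alpha_j$ this belongs to $\Xi(w_i)$, and it vanishes if $w_j=w_i$. All other factors and conditions involve only one of $\alpha_i$ and $\alpha_j$. Lemma \ref{lem:sieve} gives the result.
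\end{proof}

\section{Global Selmer groups}

\subsection{Governing Markov operator}\label{sec:markov}

With $x=p^j$, the transpose of $T$ sends $x^k$ to $p^{-k}x^k+(p^k-p^{-k})x^{k-1}$. So for each $k$ there is a monic real polynomial $Q_k$ of degree $k$ such that the functional $Q_k(\mu):=\sum_jQ_k(p^j)\mu(j)$ satisfies $Q_k(T\mu)=p^{-k}Q_k(\mu)$. Expanding $x^R$ in the $Q_k$ shows that $\|T^m\delta_j\|_R\ll p^{Rj}$, uniformly in $m$ and $j$. The coefficients of $M_\psi$, as a polynomial in $T$, have absolute values adding up to at most $1$. Hence
\begin{equation}\label{eq:bounded}
\|n^{M_\psi-I}\mu\|_R\ll\|\mu\|_R\qquad(n\geq1).
\end{equation}

\begin{lemma}\label{lem:spectrum}
Put $\nu_k'(j):=(-1)^j\nu_k(j)$. Then $T\nu_k=p^{-k}\nu_k$ and $T\nu_k'=-p^{-k}\nu_k'$. For every $\mu\in\cM$ there are numbers $a_k,a_k'$ such that, for every $J$, the remainder $\mu^\circ:=\mu-\sum_{k\leq J}(a_k\nu_k+a_k'\nu_k')$ satisfies
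\[
\|T^m\mu^\circ\|_J\ll_{\mu,J}p^{-Jm}\qquad(m\geq0).
\]
Moreover, $Q_k(\mu)=a_kQ_k(\nu_k)$.
\end{lemma}
\begin{proof}
The series $\hat\mu(x):=\sum_j\mu(j)x^j$ is entire, and
\[
\widehat{T\mu}(x)=x^{-1}\big(\hat\mu(x)+(x^2-1)\hat\mu(x/p)\big).
\]
The first assertion follows from $(x^2-1)\hat\nu_k(x/p)=(p^{-k}x-1)\hat\nu_k(x)$.

The function $\hat\nu_k$ vanishes at $-p^i$ for all $i\geq0$ and at $p^i$ for $0\leq i<k$, but not at $p^k$. We can therefore choose the $a_k,a_k'$ successively, independently of $J$, so that $\widehat{\mu^\circ}(\pm p^k)=0$ for $0\leq k\leq J$. Then
\[
\widehat{\mu^\circ}(x)=G(x)\prod_{i\geq0}(1-p^{-2i}x^2),
\]
with $G$ holomorphic on $|x|<p^{J+1}$. Applying $T$ replaces $G$ by $(G(x)-G(x/p))/x$. This operation has norm at most $p^{-J}$ for the norm $\|\cdot\|_J$ on Taylor coefficients, which proves the estimate. The estimate forces $Q_k(\mu^\circ)=0$ for $k<J$. Since $Q_k$ also kills eigenvectors with eigenvalue different from $p^{-k}$, the last assertion follows.
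\end{proof}

\begin{definition}
Summing over all monic $f$, put
\[
\Phi_\psi(u):=\sum_f(u/q)^{\deg f}\rho_\psi(f).
\]
For an integer $z\geq0$, let $\Phi_{\psi,z}$ be the same sum over $z$-smooth $f$, and put
\[
H_{\psi,z}(u):=\exp\Big(-\sum_{d\leq z}M_{\psi,d}\frac{u^d}d\Big)\Phi_{\psi,z}(u).
\]
For power series whose coefficients are measures or operators, we use the submultiplicative norms $\|\sum_ma_mu^m\|_{R,A}:=\sum_m(1+m)^A\|a_m\|_R$.
\end{definition}

\begin{proposition}\label{prop:euler}
There is a power series $H_\psi$, finite in all the norms $\|\cdot\|_{R,A}$, such that
\[
\Phi_\psi(u)=\exp\Big(\sum_{d\geq1}M_{\psi,d}\frac{u^d}d\Big)H_\psi(u),\qquad\|H_\psi-H_{\psi,z}\|_{R,A}\leq C^{N_E}q^{-z/3}.
\]
Here $C$ depends only on $p,q,R,A$.
\end{proposition}
\begin{proof}
The constants in this proof do not depend on $E$. Let $z\geq1$ and $X:=M_{\psi,z}u^z/z$. Put
\[
\Phi^{(k)}:=\sum_h\sum_{w_1,\dots,w_k}(u/q)^{\deg h+kz}\rho_\psi(hw_1\cdots w_k).
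\]
Here $h$ is $(z-1)$-smooth and the $w_i$ are primes of degree $z$, with repetition allowed. We have $(1+m)^{A+1}\ll z^{A+1}\exp(m/z)$. So Proposition \ref{prop:onestep} and \eqref{eq:rankin} give
\[
\|\Phi^{(k+1)}-X\Phi^{(k)}\|_{R,A}\leq C^{N_E+k}z^Cq^{-z/2}.
\]
Since $\|X^j\|_{R,A}\leq C^jz^A$, a bound of the same form holds for $\Phi^{(k)}-X^k\Phi_{\psi,z-1}$.

The series $\sum_k\Phi^{(k)}/k!$ counts each $z$-smooth $f$ with a weight in $[0,1]$. The weight is $1$ unless $f$ is divisible by the square of a prime of degree $z$. By \eqref{eq:rankin} and \eqref{eq:rankbound}, these exceptions contribute at most $C^{N_E}z^Cq^{-z}$. Therefore
\[
\|\Phi_{\psi,z}-\exp(X)\Phi_{\psi,z-1}\|_{R,A}\leq C^{N_E}z^Cq^{-z/2}.
\]
The exponential in the definition of $H_{\psi,z}$ has norm $\ll z^A\exp(C\sum_{d\leq z}d^{-1}\exp(d/z))\ll z^{O(1)}$. Hence $\|H_{\psi,z}-H_{\psi,z-1}\|_{R,A}\leq C^{N_E}z^Cq^{-z/2}$, and the $H_{\psi,z}$ converge at the stated rate. The identity follows by comparing coefficients as $z\to\infty$.
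\end{proof}

\begin{corollary}\label{cor:model}
There are $\mu_{\psi,i}\in\cM$ such that, for all $R$ and $A$ and for $n$ in the fixed residue class,
\[
\Big\|\widetilde\PP_n-\sum_{i<A}n^{-i}\sum_\psi n^{M_\psi-I}\mu_{\psi,i}\Big\|_R\ll n^{-A}.
\]
If $e=1$, we may take $\mu_{\psi,0}=\gamma_0(M_\psi)H_\psi(1)$, where $\gamma_0$ is the reciprocal of the gamma function.
\end{corollary}
\begin{proof}
For $\zeta^e=1$, let $\chi_\zeta\in\widehat\Gamma$ be the character equal to $\zeta^{-d}$ on $\Gamma_d$. Put $B_\zeta:=M_{\psi\chi_\zeta}$. Orthogonality gives $M_{\psi,d}=\sum_\zeta\zeta^dB_\zeta$. All these operators commute, so
\[
\Phi_\psi(u)=\prod_{\zeta^e=1}(1-\zeta u)^{-B_\zeta}H_\psi(u).
\]

We use Darboux's method \cite[Chapter VI]{FS09}. The function $H_\psi$ is smooth on the closed unit disc, in each norm $\|\cdot\|_R$. So $(1-\zeta u)^{B_\zeta}\Phi_\psi(u)$ has a Taylor expansion $\sum_j(1-\zeta u)^jh_{\zeta,j}$ at $u=\zeta^{-1}$, with $h_{\zeta,j}\in\cM$. The norm of $(1-\zeta u)^{-B_\zeta}$ is $O(|1-\zeta u|^{-C})$. For $J$ large in terms of $R$ and $A$, the difference
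\[
\Phi_\psi(u)-\sum_\zeta\sum_{j<J}(1-\zeta u)^{jI-B_\zeta}h_{\zeta,j}
\]
therefore has $A$ continuous derivatives on the closed disc. Its $n$-th coefficient is $O(n^{-A})$.

By Stirling's formula, there are entire functions $\gamma_i$ such that the $n$-th coefficient of $(1-u)^{-s}$ is
\[
n^{s-1}\Big(\sum_{i<J}\gamma_i(s)n^{-i}+O(n^{-J})\Big),
\]
uniformly on compact sets of $s$. By the holomorphic functional calculus we may substitute $s=B_\zeta-jI$, with an error $O(n^{C-J})$, where $C$ does not depend on $J$. The $n$-th coefficient of $\Phi_\psi$ is thus
\[
\sum_\zeta\zeta^n\sum_{i,j<J}n^{-i-j}\,n^{B_\zeta-I}\gamma_i(B_\zeta-jI)h_{\zeta,j}+O(n^{-A}).
\]
By \eqref{eq:bounded}, the terms with $i+j\geq A$ can be dropped. Since $e$ divides $|\widehat\Gamma|$, the factor $\zeta^n$ is constant on our residue class. Sum over $\psi$ and use \eqref{eq:model}.
\end{proof}

\subsection{Relating global and local Selmer groups}\label{sec:proof}

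\begin{proposition}\label{prop:compare}
We have $\|\PP_n-\widetilde\PP_n\|_R\ll(\log n)^C/n$. If $p=2$ or $q\geq2|\Gamma|^4$, then $\|\PP_n-\widetilde\PP_n\|_R\ll\exp(-n^{1/5})$.
\end{proposition}
\begin{proof}
We must bound $q^{-n}\sum_{f\in F_n}\Delta(f)$ uniformly in $\phi$. We may assume that $n$ is large. We repeatedly use Lemma \ref{lem:anatomy}(1) to sum factors $C^{\omega(h)}$, at the cost of $n^{O(1)}$.

\step{The second estimate}

Take $z=n^{1/4}$. Discard $f$ if $f^*$ is not squarefree, if $\deg f_*>n^{1/2}$, or if $f$ is $n^{3/4}$-smooth. By Lemma \ref{lem:anatomy}, this costs $O(n^{O(1)}\exp(-n^{1/4}))$. Let $k(f)$ be the number of prime factors of $f$ of degree greater than $n^{3/4}$. The sum over the remaining $f$ is
\begin{equation}\label{eq:weights}
q^{-n}\sum_{d>n^{3/4}}\ \sum_h\frac1{k(h)+1}\sum_{\deg w=d,\ w\nmid h}\big(\Delta_w'(hw)+\Delta_w''(hw)\big),
\end{equation}
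where $h\in F_{n-d}$ has $h^*$ squarefree and $\deg h_*\leq n^{1/2}$. By Proposition \ref{prop:aux}, the terms $\Delta_w''$ contribute $O(n^{O(1)}q^{-z/2})$.

For the terms $\Delta_w'$, use Proposition \ref{prop:spinformula} and expand each $\theta_b$ in the characters $\xi$ of $\cT_\Sigma$. Their contribution is
\[
\ll q^{-n}\sum_{d>n^{3/4}}\sum_hC^{\omega(h)}\sum_{b,\xi}\Big|\sum_{\alpha\in\cA(d)}\xi(\alpha)[\alpha]^b\Big|.
\]
Suppose first that $\xi$ is trivial at every prime dividing $h^*$. Dropping the condition that $\alpha$ is coprime to $h^*$ changes the inner sum by $O(n)$. Theorem \ref{thm:spin} then applies, because $\deg h_*\leq n^{1/2}\leq\delta d$. These terms contribute $O(n^{O(1)}q^{-\delta n^{3/4}})$.

Otherwise $\xi$ has a component $\xi_v\in\Xi(v)$ at some $v\mid h^*$. Fix $h/v$, $\deg v$, $b$, and the other components of $\xi$. Lemma \ref{lem:sieve} bounds the sum over $v$ and $\xi_v$, with the spin included in the coefficients $a_\alpha$. These terms contribute $O(n^{O(1)}q^{-z/4})$. This proves the second estimate.

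\step{The first estimate}

We may now assume that $p$ is odd. Take $z=C_0\log n$ for a large constant $C_0$. Among the $f$ with $f^*$ squarefree, consider the following two sets.
\begin{itemize}
\item[(a)] Those for which $f^*$ has a prime factor in $\cP_0\cup\cP_1$.
\item[(b)] Those for which $f^*$ is a product of at least three primes, all in $\cP_2$.
\end{itemize}
By Lemma \ref{lem:anatomy}(3) and (4), all other $f\in F_n$ contribute $O((\log n)^C/n)$.

For (a), write $f=hw$ with $w\mid f^*$ and $w\in\cP_0\cup\cP_1$. As in \eqref{eq:weights}, divide by the number of such representations, which depends only on $h$. Here $\Delta_w'=0$, so Proposition \ref{prop:aux} gives a contribution $O(n^{O(1)}q^{-z/2})$.

For (b), put $k=\omega(f^*)$. Summing over distinct primes dividing $f^*$, we have
\[
\Delta(f)=\frac1k\sum_w\Delta_w''(f)+\frac1{k(k-1)(k-2)}\sum_{w_1,w_2,w_3}\Delta'_{w_1}(f).
\]
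Write $f=hw$ in the first sum and $f=hw_1w_2w_3$ in the second. Given that the displayed primes lie in $\cP_2$, have degree greater than $z$, and do not divide $h$, both the weights and condition (b) depend only on $h$. Propositions \ref{prop:aux} and \ref{prop:three} give a contribution $O(n^{O(1)}q^{-z/4})$. Both contributions are $O(1/n)$ if $C_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Corollary \ref{cor:model} with Proposition \ref{prop:compare}.
\end{proof}

\subsection{Secondary terms}\label{sec:explicit}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
For $\Gamma=\SL_2(\F_p)$, the group $\widehat\Gamma$ has order $p$ if $p\leq3$ and is trivial otherwise. So the modulus in Theorem \ref{thm:main} is $p$.

\step{The expansion}

The group $\Gamma$ contains $p^2-1$ transvections. Hence $M_1=P(T)$, where
\[
P(x)=1-\frac p{p^2-1}+\frac xp+\frac{x^2}{p^3-p}.
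\]
We have $P(p^{-k})=1-\lambda_k$ and $P(-p^{-k})<P(0)<1-\lambda_J$. Apply Lemma \ref{lem:spectrum} to $\mu_{1,0}$, and put $c_k:=a_k$. Since $P$ has non-negative coefficients, $\|n^{P(T)-I}\mu^\circ\|_0\ll n^{P(p^{-J})-1}$. Thus, in the norm $\|\cdot\|_0$,
\[
n^{M_1-I}\mu_{1,0}=\sum_{k<J}c_kn^{-\lambda_k}\nu_k+O(n^{-\lambda_J}).
\]
If $p=2$, the non-trivial character has $M_\psi=P(-T)$. The same argument shows that it contributes $\sum_{k<J}c_k'n^{-\lambda_k}\nu_k'+O(n^{-\lambda_J})$. If $p=3$, both non-trivial characters have $M_\psi=(3I-4T+T^2)/24$. They contribute $O(n^{-2/3})$, whereas $\lambda_J<3/8$. Part (1) now follows from Theorem \ref{thm:main}(1). Comparing total masses gives $c_0=1$, and likewise $c_0'=\lim_n\sum_j(-1)^j\PP_n(j)$.

\step{The parity bias}

Let $p=2$. Trihan and Yasuda \cite{TY14} proved that the $2^\infty$-Selmer corank of an elliptic curve over $K$ has the same parity as its analytic rank. We have $E^{\chi_f}(K)[2]=0$, and the Cassels--Tate pairing is alternating. So $(-1)^{\rk(f)}$ is the global root number of $E^{\chi_f}$. By Hilbert reciprocity, it equals $\prod_v\epsilon_v(f)$, where $\epsilon_v(f)$ is the local root number multiplied by the Hilbert symbol $(f,-1)_v$.

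In residue characteristic at least $5$, the local root numbers are as follows \cite[Theorem 3.1]{CCH05}. For potentially good reduction with discriminant $\mathcal D$, the root number depends only on the residue field and on $12/\gcd(12,v(\mathcal D))$. It is $1$ if this integer is $1$, and $\leg{-1}v$ if it is $2$. For potentially multiplicative reduction, it is $-1$, $1$, or $\leg{-1}v$ according as the reduction is split, non-split, or additive.

It follows that $\epsilon_v=1$ at places where $E$ has good reduction. The factor $\epsilon_\infty(f)$ depends only on the parity of $n$. As $n\to\infty$, the polynomial $f$ equidistributes in the product of the completed local rings at the finite bad places. Hence $c_0'=\pm\prod_v\EE\,\epsilon_v$, the product being over these places.

Put $|v|=q^{\deg v}$. The valuation $v(f)$ is odd with probability $1/(|v|+1)$. In the potentially good case, $\epsilon_v$ depends only on the parity of $v(f)$. So $|\EE\,\epsilon_v|$ is $1$ or $(|v|-1)/(|v|+1)$. In the potentially multiplicative case, the split and non-split twists cancel, and $\epsilon_v$ is constant on the additive twists. So $|\EE\,\epsilon_v|$ is $1/(|v|+1)$ if $E$ is multiplicative at $v$, and $|v|/(|v|+1)$ otherwise. This proves (2).

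\step{Optimality}

Let $\ell$ be the characteristic of $\F_q$. For $m$ prime to $\ell$, consider
\[
E_m:y^2+xy=x^3-t^m,
\]
with discriminant $t^m(1-432t^m)$. It is non-isotrivial, split multiplicative at $t=0$, and of type $\mathrm I_1$ at the other finite bad places. Also $N_{E_m}=m+2$. Ulmer \cite{Ul02} proved that for $m=\ell^s+1$ its rank is at least $(\ell^s-1)/(2s)$.

We first compute $\Gamma$. The geometric monodromy group of $E_1[p]$ is generated by two transvections, coming from $0$ and $1/432$. Their product is inverse to the monodromy at $\infty$. The reduction there has type $\mathrm{II}^*$, so the product has trace $1$ and is not unipotent. The two transvections therefore have different fixed lines, and they generate $\SL_2(\F_p)$. Since $t\mapsto t^m$ is geometrically Galois, the geometric monodromy group of $E_m[p]$ is a normal subgroup of $\SL_2(\F_p)$. It contains a transvection, so it is the whole group. Thus $\Gamma=\SL_2(\F_p)$ and $e=1$.

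Let $m=\ell^s+1$ with $s$ large, and let $1\leq k\leq J$. By Lemma \ref{lem:spectrum} and Corollary \ref{cor:model},
\[
c_kQ_k(\nu_k)=Q_k(\mu_{1,0})=\gamma_0(1-\lambda_k)\,Q_k(H_1(1)).
\]
As $\gamma_0(1-\lambda_k)>0$, it suffices to show that $Q_k(H_1(1))\neq0$. From now on, constants do not depend on $m$. By Proposition \ref{prop:euler}, there is an integer $z\ll m$ such that
\begin{equation}\label{eq:Qk}
Q_k(H_1(1))=\exp\Big(-(1-\lambda_k)\sum_{d\leq z}\frac1d\Big)\sum_{f\ z\text{-smooth}}q^{-\deg f}Q_k(\rho_1(f))+O(1).
\end{equation}
The exponential is $\gg1/z$. The polynomial $Q_k$ is bounded below on $[1,\infty)$, so the terms with $f\neq1$ add up to at least $-O(z)$.

For $f=1$, the idele $\eta(1,\varepsilon)$ is a unit at all finite places. At a place $v$ of type $\mathrm I_1$, the group $E_m(K_v^{ur})$ is $p$-divisible by Tate uniformization. An unramified twist becomes isomorphic to $E_m^{p-1}$ over $K_v^{ur}$, so its Kummer image is unramified. By dimension, this image is $H^1_{ur}$. Hence the local conditions of $\eta(1,\varepsilon)$ agree with those of $\Sel_p(E_m)$, except possibly at $0$ and $\infty$. It follows that
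\[
\rk(\eta(1,\varepsilon))\geq\frac{\ell^s-1}{2s}-4\gg\frac m{\log m}
\]
for every $\varepsilon$ and every residue class. So $Q_k(\rho_1(1))$ grows faster than any power of $m$. The right side of \eqref{eq:Qk} is therefore positive for all large $s$, which proves (3).
\end{proof}

\end{document}
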